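\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
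\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ex}{{\textstyle\bigwedge}}

\begin{document}

\title[Euler systems, annihilators and units]{On Euler systems, annihilators and units\\ over general number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $p$-adic Euler systems with values in tensor powers of units, and also the Euler systems of annihilators of class groups, over every number field and for every prime $p$. We deduce a converse to Thaine's theorem. We also show that, if the base field has infinitely many units, then the values of Euler systems generate all units of its abelian extensions split at infinity, away from finitely many explicit characters.
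\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Euler systems of units produce annihilators of ideal class groups. This discovery of Thaine \cite{thaine}, developed by Kolyvagin \cite{koly}, raises three questions. What are all the Euler systems? Which annihilators do they produce? Which units do they produce?

Over $\QQ$, the first question is the subject of a conjecture of Coleman. For a number field $K$ with $r$ archimedean places, Burns, Daoud, Sano and Seo \cite{bdss} use determinants of cohomology, following \cite{bs}, to construct `basic' Euler systems of rank $r$. They conjecture that there are essentially no others. Their main result \cite[Th.~4.1]{bdss} says that the $(p,\chi)$-component of a value of a rank $r$ system is basic if $p$ is odd and $\chi$ satisfies five hypotheses.

The rank $r$ problem has since been studied by Sakamoto \cite{sak}, by Daoud \cite{daoud} and by Bullach and Burns \cite{bb}. Bullach, Burns, Daoud and Seo \cite{bbds} formulate a `Scarcity Conjecture' and prove it when $r=1$, after inverting $2$ and the ramified primes and assuming that $\mu$-invariants vanish. They also describe systems with coefficients in a field. Sakamoto and Kurihara \cite{sk} determine the systems of top rank for general $p$-adic representations, for odd $p$ and under hypotheses that include either $\mu=0$ or those of Mazur and Rubin.

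In this article we answer all three questions $p$-adically, with no hypothesis on $K$ or $p$. Rubin \cite[\S6]{rubin} and Perrin-Riou \cite[\S1.2.3]{pr} observed that a system of rank $r$ can be contracted to one of any rank $s$ with $0\le s\le r$, and the answers are given in terms of such contractions of a basic system.

In rank zero, that is, for families of elements of group rings, not every Euler system is a contraction. We prove in Theorem \ref{ann thm} that the contractions are precisely the systems that annihilate class groups, and that annihilation by a fixed power is already enough. For $K=\QQ$ this is a converse to Thaine's theorem (Corollary \ref{Q cor}).

In positive rank we allow systems of arbitrary tensors. We prove in Theorem \ref{tensor thm} that the distribution relations force these to be alternating, and that each system is a contraction in exactly one way. The alternating case of rank $r$ contains \cite[Th.~4.1]{bdss} (see Corollary \ref{bdss cor}).

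For the third question, Theorem \ref{unit thm} shows that the case $K=\QQ$ is misleading: as soon as $r\ge2$, essentially every unit is a product of values of rank one Euler systems.

Our statements involve one auxiliary prime that removes roots of unity, as in Rubin's conjecture, and at small levels they exclude an explicit finite set of characters. Some such exclusion is necessary (Remark \ref{xi rem}). We do not address the relation of basic systems to $L$-values.

The proofs rest on one idea. After patching in the manner of Taylor and Wiles \cite{tw}, Kolyvagin's primes deform a presentation of the Selmer module to an essentially generic matrix, and every Euler system deforms with it. For a generic matrix the required statements follow from a variant of the complexes of Eagon--Northcott \cite{en} and Buchsbaum--Rim \cite{br}. Auxiliary primes are also used to make a matrix generic, at a single height one prime, by Xu \cite{xu}, following Fan and Wan. See \cite[\S1.7]{xu} for the recent history of patching in Euler system arguments.

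\subsection{Notation}

\subsubsection{Arithmetic}
We fix a number field $K$ with $r$ archimedean places, a prime number $p$, and a prime $\ft\nmid p$ of $K$. Let $K^{\rm s}$ be the maximal abelian extension of $K$ split at all archimedean places, and $\cK$ its maximal subextension unramified at $\ft$. We write $G_F$ for the absolute Galois group of a field $F$ and $\mu_F$ for its group of roots of unity.

For a finite extension $E$ of $K$ in $\cK$ we set $\cG_E:=\Gal(E/K)$ and $R_E:=\ZZ_p[\cG_E]$, and write $S(E)$ for the set of primes of $K$ that ramify in $E$. For a prime $v$, let $J_v\subset R_E$ be the ideal generated by the $\sigma-1$ with $\sigma$ in the decomposition group of $v$. The element
\[\delta:=1-\N\ft\cdot\Fr_\ft^{-1}\]
is not a zero-divisor in $R_E$. The cyclotomic $\ZZ_p$-extension of $E$ is denoted $E_\infty$.

Let $\Omega$ be the set of such $E$ with $S(E)\neq\emptyset$. Let $\Omega_p$ be the cofinal subset of fields that are ramified at every $p$-adic prime and at some other prime.

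Let $E_\ft^\times$ be the group of elements of $E^\times$ that are congruent to $1$ at all primes above $\ft$. It has no $p$-torsion. We set
\[U_E:=\ZZ_p\otimes(\cO_{E,S(E)}^\times\cap E_\ft^\times),\qquad \cU_E:=\ZZ_p\otimes(\cO_E^\times\cap E_\ft^\times),\]
and write $\Cl_E$ for the $p$-part of the ray class group modulo $\ft$ of $\cO_{E,S(E)}$.

Characters have finite order and values in $\overline{\QQ}_p$, and $e_\chi$ is the projector onto the $\chi$-eigenspace. We call $\chi$ \emph{cyclotomic} if it factors through $\Gal(K(\mu_{p^\infty})/K)$. Let $\Xi$ be the set of cyclotomic characters of $\Gal(K^{\rm s}/K)$ that are trivial on the decomposition group of some $p$-adic prime. This set is finite, and $\Xi=\{1\}$ if $p$ is unramified in $K$.

\subsubsection{Algebra}
For a $\cG_E$-module $X$ we set $X^*:=\Hom(X,\ZZ_p)$, with $(\sigma x)(a)=x(\sigma a)$. We identify it with $\Hom_{\cG_E}(X,R_E)$ by sending $x$ to $\tilde x:a\mapsto\sum_\sigma x(\sigma a)\sigma^{-1}$. For a free module over any ring, a star denotes the linear dual.

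Let $V$ be free of rank $N$ over a commutative ring $R$, and trivialise $\ex^NV$. We identify $\omega\in\ex^{N-s}V$ with the alternating form $(x_1,\dots,x_s)\mapsto\omega\wedge x_1\wedge\dots\wedge x_s$ on $V$. We say that it \emph{kills} $x\in V$ if $\omega\wedge x=0$.

Let $Q$ be free of rank $N-r$. We regard a matrix $\phi\in Q\otimes V$ both as a map $V^*\to Q$, with cokernel $\cok\phi$, and as a map $\phi^*:Q^*\to V$. The images under $\phi^*$ of a basis are the \emph{rows} of $\phi$. Their product $\omega_\phi\in\ex^{N-r}V$ is an $r$-form, whose values generate the ideal of maximal minors of $\phi$.

\section{Statement of the main results}

\subsection{Euler systems}
For $E\subseteq F$ the restriction maps $U_F^*\to U_E^*\to\cU_E^*$ are surjective.

\begin{definition}
A \emph{rational Euler system of rank} $s\ge0$ is a family $c$ of $R_E$-multilinear maps $c_E:(U_E^*)^s\to\QQ_p[\cG_E]$, for $E\in\Omega$, such that for $E\subseteq F$ the image of $c_F(x_1,\dots,x_s)$ in $\QQ_p[\cG_E]$ is
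\begin{equation}\label{dist}
\Big(\prod_{v\in S(F)\setminus S(E)}(1-\Fr_v^{-1})\Big)\,c_E(x_1|_{U_E},\dots,x_s|_{U_E}).
\end{equation}
It is \emph{integral} at $E$ if $c_E$ takes values in $R_E$. We write $\ES_s$ for the module of systems that are integral at every $E$.
\end{definition}

For $c\in\ES_s$ one has $c_E\in R_E$ if $s=0$ and $c_E\in U_E$ if $s=1$. No symmetry is imposed when $s\ge2$. The integral forms that are alternating make up Rubin's lattice $\bigcap^s_{R_E}U_E$, and for these (\ref{dist}) is the usual distribution relation.

Let $\Theta_E$ be the map of \cite[\S3.3]{bdss} from the determinant of the Weil-\'etale complex of $E$ to the rational $r$-th exterior power of $\cO_{E,S(E)}^\times$. By \cite[Prop.~3.7]{bdss} and its proof, the $p$-completions of these determinants have a compatible family of bases $z_E$. We fix one and set
\[b_E:=\delta\cdot\Theta_E(z_E).\]
By \cite[Th.~3.8]{bdss} and its proof, $b$ is an alternating system in $\ES_r$. Moreover $e_\chi b_E\ne0$ if and only if either $\chi$ is non-trivial on the decomposition group of each prime in $S(E)$, or $\chi=1$ and $|S(E)|=1$. In the first case the $\chi$-parts of $U_E$ and $\cU_E$ agree and have dimension $r$.

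For $j\ge0$ we set
\[\cW^j:=\varprojlim_{E\in\Omega}\big(\ex^j_{R_E}\cU_E^*\big)/\text{torsion}.\]
Thus $\cW^0=\ZZ_p[[\Gal(\cK/K)]]$ and $\cW^1=\Hom(\bigcup_E\cU_E,\ZZ_p)$. By compactness, any $\Phi\in\cW^{r-s}$ lifts to an element $(\Phi_E)_E$ of $\varprojlim\ex^{r-s}U_E^*$. The formula
\[\Phi(b)_E(x_1,\dots,x_s):=b_E(x_1\wedge\dots\wedge x_s\wedge\Phi_E)\]
then defines a system $\Phi(b)\in\ES_s$, a \emph{contraction} of $b$. The choice of lift affects only the trivial character at fields with one ramified prime.

\subsection{The main results}
The Selmer module $\cS_E$ in the first result is recalled in \S\ref{pres sec}.

\begin{theorem}\label{ann thm}
For $c\in\ES_0$ the following are equivalent.
\begin{itemize}
\item[(a)] There is an $e\ge1$ such that $(pc_E)^e$ annihilates $\Cl_E$ for all $E\in\Omega_p$.
\item[(b)] $c_E$ annihilates $\Cl_E$ for all $E\in\Omega_p$.
\item[(c)] $c_E$ lies in the $r$-th Fitting ideal of $\cS_E$ for all $E\in\Omega_p$.
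\item[(d)] There is a $\Phi\in\cW^r$ with $c_E=\Phi(b)_E$ for all $E\in\Omega_p$.
\end{itemize}
In this case $e_\chi c_E=e_\chi\Phi(b)_E$ for all $E\in\Omega$ and all $\chi\notin\Xi$.
\end{theorem}

\begin{theorem}\label{tensor thm}
Let $s\ge1$ and $c\in\ES_s$.
\begin{itemize}
\item[(i)] If $s>r$, then $c_E=0$ for all $E\in\Omega_p$.
\item[(ii)] If $s\le r$, there is a unique $\Phi\in\cW^{r-s}$ with $c_E=\Phi(b)_E$ for all $E\in\Omega_p$. One has $e_\chi c_E=e_\chi\Phi(b)_E$ for all $E\in\Omega$ and all $\chi\notin\Xi$.
\end{itemize}
\end{theorem}

So, for $1\le s\le r$, contraction is an isomorphism from $\cW^{r-s}$ onto the restriction of $\ES_s$ to $\Omega_p$. For example, if $r=2$, then this module of rank one systems is the dual of the group of units $\bigcup_E\cU_E$.

\begin{theorem}\label{unit thm}
Suppose $r\ge2$. Let $\epsilon\in\bigcup_E\cU_E$ satisfy $e_\chi\epsilon=0$ for every non-trivial $\chi\in\Xi$. Then $\epsilon$ is a finite product of values of systems in $\ES_1$. In particular, this holds for every $\epsilon$ if $p$ is unramified in $K$.
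\end{theorem}

The systems of \cite{bdss} are defined without reference to $\ft$. For these we have the following.

\begin{corollary}\label{bdss cor}
Let $1\le s\le r$ and let $c$ be an Euler system of rank $s$ for $K^{\rm s}/K$ in the sense of \cite[Def.~2.3]{bdss}, so that $c_E\in\bigcap^s_{\ZZ[\cG_E]}\cO_{E,S(E)}^\times$. Then the conclusion of Theorem \ref{tensor thm}(ii) holds for $\delta c$.

In particular, if $s=r$, there is a single $\lambda\in\ZZ_p[[\Gal(\cK/K)]]$ such that $c_E=\Theta_E(\lambda z_E)$ for $E\in\Omega_p$, and $e_\chi c_E=e_\chi\Theta_E(\lambda z_E)$ for $E\in\Omega$ and $\chi\notin\Xi$.
\end{corollary}

If $\chi$ has order prime to $p$ and does not factor through $K(\mu_p)$, then no twist of $\chi$ by a character of $p$-power order lies in $\Xi$. Since $\ft$ is arbitrary, \cite[Th.~4.1]{bdss} therefore holds for every $p$ and every finite ramified extension in $K^{\rm s}$ under the hypothesis (H$_1$) of loc.\ cit.\ alone.

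\begin{remark}
The conditions of Theorem \ref{ann thm} are not automatic. Choose Frobenius lifts $F_v\in\Gal(\cK/K)$ and set $c_E:=\prod_{v\in S(E)}(1-F_v^{-1})$. Take $K=\QQ$, $p=3$ and $\ft\ne257$. Let $\chi$ be the character of $\QQ(\sqrt{257})$, which has class number $3$, and let $E$ be the compositum of this field with $\QQ(\mu_9)^+$. One has $\chi(F_3)=-1$ and can choose $\chi(F_{257})=-1$. Then $c_E$ acts invertibly on the non-zero $\chi$-component of $\Cl_E$.
\end{remark}

\begin{remark}\label{xi rem}
The set $\Xi$ cannot be omitted. (The need for auxiliary conditions of this kind is known from \cite{bbds}.) Let $r\ge2$. Choose a prime $v$ with $K_v=\QQ_l$ such that the maximal subextension $F$ of $K^{\rm s}$ unramified outside $v$ is ramified (Lemma \ref{prime lem}). Then $F/K$ is finite, since $\cO_K^\times$ is infinite. Let $\epsilon_1,\dots,\epsilon_r$ be a basis of $\cO_{K,\{v\}}^\times$ modulo torsion. Set
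\[c_E(x_1,\dots,x_r):=[F:E]\det(x_i(\epsilon_j))\sum_{\sigma\in\cG_E}\sigma\]
if $E\subseteq F$, and $c_E:=0$ otherwise. This is a non-zero Euler system in the sense of \cite{bdss}, supported on the trivial character. No non-zero basic system has this property, since an element of $\ZZ_p[[\Gal(K^{\rm s}/K)]]$ that vanishes at all ramified characters is zero. Hence \cite[Conj.~2.5]{bdss}, read literally, fails for every $K$ with $r\ge2$.
\end{remark}

\section{Selmer modules}

\subsection{Presentations}\label{pres sec}
Let $S\supseteq S(E)$ be a finite set of primes not containing $\ft$, and let $\mathrm{Div}_S$ be the free abelian group on the primes of $E$ that do not lie above $S\cup\{\ft\}$. Following Burns, Kurihara and Sano \cite[Def.~2.1]{bks} we set
\[\cS_{E,S}:=\cok\big(\mathrm{Div}_S^*\to(E_\ft^\times)^*\big),\qquad\cS_E:=\cS_{E,S(E)}.\]
The torsion submodule of $\cS_E$ is dual to $\Cl_E$ and the torsion-free quotient is $U_E^*$. We may thus regard forms on $U_E^*$ as forms on $\cS_E$. We write $\cS_E^0$ for the image of $(E^\times)^*$ in $\cS_E$.

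\begin{lemma}\label{selmer lem}\
\begin{itemize}
\item[(i)] If $E\subseteq F$ and $S\supseteq S(F)$, restriction gives $R_E\otimes_{R_F}\cS_{F,S}\cong\cS_{E,S}$.
\item[(ii)] There is an exact sequence
\[0\to\cS_E^0\to\cS_E\to R_E/\delta\to\Hom(\mu_E,\QQ_p/\ZZ_p)\to0.\]
\end{itemize}
\end{lemma}

\begin{proof}
The group $\cS_{E,S}/p^m$ is dual to the kernel of $E_\ft^\times/p^m\to\mathrm{Div}_S/p^m$. Put $H=\Gal(F/E)$. Since $\ft$ is unramified, Hilbert's Theorem 90 and weak approximation give $H^1(H,F_\ft^\times)=0$. Hence $(F_\ft^\times/p^m)^H=E_\ft^\times/p^m$. This gives (i), as $F/E$ is unramified outside $S$.

The group of elements of $E^\times$ prime to $\ft$ is a direct summand of $E^\times$. Its quotient by $E_\ft^\times$ is finite, with $p$-part $R_E/\delta$. The associated long exact sequence for $\Hom(-,\ZZ_p)$ gives (ii).
\end{proof}

\begin{lemma}\label{pres lem}
Let $E\in\Omega$, let $R$ be a local factor of $R_E$, and replace all modules by their $R$-components. Let $V\to\cS_E$ be a surjection with $V$ free of rank $N$. Then its kernel is generated by the rows of a matrix $\phi\in Q\otimes V$, with $Q$ free of rank $N-r$, such that the following hold.
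\begin{itemize}
\item[(i)] The pullback of $b_E$ to $V$ is a unit multiple of $\omega_\phi$.
\item[(ii)] There is an exact sequence
\[0\to\Cl_E\to\cok\phi\to\bigoplus_{v\in S(E)}R/J_v\to R\otimes_{R_E}\ZZ_p\to0.\]
\item[(iii)] Let $\fl_1,\dots,\fl_\nu\ne\ft$ be distinct primes that split completely in $E$. Let $y_i\in Q$ represent the class of a prime $\fL_i$ above $\fl_i$. Then $V\to\cS_E$ has a lift to $\cS_{E,S(E)\cup\{\fl_1,\dots,\fl_\nu\}}$ that generates this module together with the $\ord_{\fL_i}$, and for which
\[\phi^*\eta+\sum_i\eta(y_i)\ord_{\fL_i}=0\qquad(\eta\in Q^*).\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be the $R$-component of the $\ft$-modified Weil-\'etale complex. By \cite[Prop.~2.4]{bks} and \cite[Prop.~3.1]{bdss}, $C$ is perfect and acyclic outside degrees $0$ and $1$, with $H^0(C)=U_E$. The torsion-free quotient of $H^1(C)$ is the module of degree zero divisors supported above $S(E)$ and infinity, and the top cohomology of the dual of $C$ is $\cS_E$.

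As $U_E$ is torsion-free, $C$ is represented by a map of free modules $V^*\to Q'$, of equal rank by Dirichlet's theorem. Adding or removing acyclic summands, we may take $V\to\cS_E$ to be the given surjection. The module $Q'$ surjects onto the module of divisors at infinity, which is free of rank $r$. Let $Q$ be the kernel and $\phi:V^*\to Q$ the induced map.

By \cite[\S3.3.3]{bdss}, $b_E$ is the image of a basis of the determinant of $C$. At a character where $\phi$ is surjective, this image is computed by the isomorphism $\det V^*\otimes\det Q^*\cong\det\ker\phi$, which is contraction with the rows. At other characters $b_E$ and $\omega_\phi$ both vanish. This proves (i).

Lift $V\to\cS_E$ to $(E_\ft^\times)^*$. This induces a map $Q^*\to\mathrm{Div}_{S(E)}^*$, that is, a map $\xi:\mathrm{Div}_{S(E)}\to Q$. The group $\Cl_E$ and the torsion of $\cok\phi$ are both naturally dual to the torsion of $\cS_E$, so $-\xi$ identifies them. This gives (ii), and also (iii) for $y_i=-\xi(\fL_i)$. Changing the lift by a map $V\to\sum_iR\ord_{\fL_i}$ changes the $y_i$ by arbitrary elements of the image of $\phi$.
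\end{proof}

\subsection{Auxiliary primes}
Fix a generator of $\ZZ_p(1)$. Each $g\in G_{E(\mu_{p^\infty})}$ then has a Kummer character $\kappa_g\in(E^\times)^*$ and an Artin symbol $[g]\in\Cl_E$. We set
\[K^\dagger:=K^{\ab}\big((K^\times)^{1/p^\infty}\big).\]

\begin{lemma}\label{kummer lem}\
\begin{itemize}
\item[(i)] Every element of $|\mu_E|\cdot(E^\times)^*$ equals $\kappa_g$ for some $g\in G_{E^{\ab}}$. If the element vanishes on $K^\times$, then $g\in G_{K^\dagger}$.
\item[(ii)] Let $\sigma\in G_{K(\mu_{p^\infty})}$. The group of pairs $([g],\kappa_g)$ with $g\in G_{K^\dagger}$ is stable under $(y,x)\mapsto(\sigma y,\sigma^{-1}x)$. Its two projections contain $(\sigma-1)^2\Cl_E$ and $(\sigma-1)^2(E^\times)^*$.
\end{itemize}
\end{lemma}

\begin{proof}
By Schinzel's theorem \cite[Th.~2]{schinzel}, if $a\in E^\times$ is an $n$-th power in $E^{\ab}$, then $a^{|\mu_E|}$ is an $n$-th power in $E$. Kummer theory gives (i) modulo each $p^m$, and compactness gives (i).

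The map in (ii) is induced by conjugation by $\sigma$. Each element of $(\sigma-1)\Cl_E$ is the Artin symbol of a commutator, and so of an element $g$ of $G_{E(\mu_{p^\infty})}$. Each element of $(\sigma-1)(E^\times)^*$ is $\kappa_g$ for some $g\in G_{E(\mu_{p^\infty})}$, because $\sigma$ acts trivially on the kernel $H^1(\Gal(E(\mu_{p^\infty})/E),\mu_{p^m})$ of $E^\times/p^m\to E(\mu_{p^\infty})^\times/p^m$. In both cases $\sigma g\sigma^{-1}g^{-1}$ fixes $K^\dagger$, which is abelian over $K(\mu_{p^\infty})$.
\end{proof}

The next result is a form of the local relation behind Kolyvagin's method. Two elements of $G_K$ are \emph{close} if they agree on a sufficiently large finite Galois extension.

\begin{lemma}\label{prime lem}
Let $E\in\Omega$, let $g\in G_{E(\mu_{p^\infty})}$ fix $(K^\times)^{1/p^\infty}$, let $M$ and $M'$ be powers of $p$, and let $S'$ be a finite set of primes. Then all but finitely many primes $\fl$ with a Frobenius element close to $g$ have the following properties.
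\begin{itemize}
\item[(i)] There is a cyclic extension $K_\fl$ of $K$ in $\cK$ of degree $M'$ that is totally ramified at $\fl$, unramified elsewhere and split at $S'$.
\item[(ii)] Let $E\subseteq F\subset\cK$ with $F$ unramified at $\fl$, and regard $\Fr_\fl$ as acting trivially on $K_\fl$. There are a generator $\rho$ of $\Gal(FK_\fl/F)$ and homomorphisms $o,\ell:(FK_\fl)_\ft^\times\to\ZZ/M$ with
\[(1-\Fr_\fl^{-1})\,o=(1-\rho^{-1})\,\ell.\]
On $E_\ft^\times$ one has $o=\ord_\fL$ for a prime $\fL\mid\fl$ of class $[g]$, and $\ell$ has the same image as $\kappa_g$ in $\cS_E/M$.
\end{itemize}
\end{lemma}

\begin{proof}
Enlarge $S'$ so that it generates the class group of $K$. We may assume that $\N\fl\equiv1\pmod{MM'}$ and that all $S'$-units are $M'$-th powers modulo $\fl$. Then $(\cO_K/\fl)^\times/\cO_{K,S'}^\times$ has a cyclic quotient of order $M'$, and (i) follows from class field theory.

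Fix a prime of $\overline K$ above $\ft$. For $a\in(FK_\fl)_\ft^\times$, let $a^{1/M}$ be the root that is congruent to $1$ at this prime. For $\sigma\in G_{K(\mu_M)}$ set
\[\partial_\sigma(a):=\sigma\big((\sigma^{-1}a)^{1/M}\big)/a^{1/M}\in\mu_M=\ZZ/M.\]
Then $\partial_{\sigma\tau}=\partial_\sigma+\sigma^{-1}\partial_\tau$. Let $\rho$ be a generator of tame inertia at $\fl$, and let $\varphi$ be the given Frobenius element, altered by inertia so as to fix $K_\fl$. On the field generated by $\mu_M$ and all the $a^{1/M}$, inertia has order dividing $MM'$, so $\rho$ and $\varphi$ commute there. Hence $(1-\varphi^{-1})\partial_\rho=(1-\rho^{-1})\partial_\varphi$. We take $o=\partial_\rho$ and $\ell=\partial_\varphi$.

On $E_\ft^\times$ these are the Kummer characters of $\rho$ and $\varphi$. The first is $\ord_\fL$ for a suitable choice of $\rho$. The image of the second in $\cS_E/M$ depends only on the action of $\varphi$ on a fixed finite extension, since $\cS_E/M$ is dual to a finite subgroup of $E_\ft^\times/M$.
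\end{proof}

\subsection{First consequences}

\begin{lemma}\label{vanish lem}
Let $E\in\Omega$ be ramified at all $p$-adic primes. Let $y$ be a rational system of rank zero that is integral at all $F\supseteq E$. Suppose $\chi(y_F)=0$ whenever $F\supseteq E$ and $\chi$ is ramified at a prime outside $S(E)$. Then $y_E=0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{prime lem} with $g=1$ and $M'=M$. For every layer $F$ of $E_\infty/E$, the element $y_{FK_\fl}$ is fixed by $\Gal(FK_\fl/F)$. So its image $(1-\Fr_\fl^{-1})y_F$ is divisible by $M$. Since $\Fr_\fl$ generates an open subgroup of $\Gal(E_\infty/E)$, the element $1-\Fr_\fl^{-1}$ is not a zero-divisor in $(\ZZ/M)[[\Gal(E_\infty/K)]]$. Thus $M$ divides $y_E$, for every power $M$ of $p$.
\end{proof}

\begin{proposition}\label{alt prop}
If $c\in\ES_s$ and $E\in\Omega_p$, then $c_E$ is alternating.
\end{proposition}

\begin{proof}
Fix compatible families of functionals in all but two of the arguments, so that in effect $s=2$. Apply Lemma \ref{prime lem} with $g\in G_{K^\dagger}$, $M'=pM$ and $F=E_\infty$. Put $f=1-\Fr_\fl^{-1}$, $t=1-\rho^{-1}$ and $B=(\ZZ/M)[[\Gal(F/K)]]$. Passing to the limit over the layers of $F$, we obtain
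\[t^2c_{FK_\fl}(\ell,\ell)=f^2c_{FK_\fl}(o,o)\quad\text{in }B[t]/t^3.\]
The coefficient of $t^2$ gives $fc_F(\ell,\ell)\in f^2B$. We cancel $f$ and project to $R_E/M$, where $f$ vanishes. As $M$ is arbitrary, $c_E(\kappa_g,\kappa_g)=0$.

By Lemma \ref{kummer lem}(i), these $\kappa_g$ include a lattice in $(1-e_1)\QQ_pU_E^*$. Finally $e_1c_E=0$: apply (\ref{dist}) to a large layer $K'$ of $K_\infty$ and the field $EK'$.
\end{proof}

\section{Generic matrices}

This section contains the commutative algebra that we need.

\subsection{Statement of the result}\label{alg state}
Let $\Gamma$ be a finitely generated abelian pro-$p$ group, $\cO$ the valuation ring of a finite extension of $\QQ_p$, and $\Lambda:=\cO[[\Gamma]]$. This is a Cohen--Macaulay local ring. Fix $d\ge2$ and set
\[h:=r(d+1)+3.\]

For $v$ in a finite set $S$, let $D_v\cong\ZZ_p^{d_v-1}\times C_v$ be a closed subgroup of $\Gamma$, where $2\le d_v\le d$ and $C_v$ is finite cyclic, possibly trivial. Let $1+a_{v,1},\dots,1+a_{v,d_v}$ be generators of its factors, in this order. Let $J_v$ be the ideal generated by the $a_{v,i}$, and set
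\[\beta:=p\prod_{v\in S}a_{v,1}.\]
Let $\delta=1-\alpha_0\gamma_\ft$ with $\alpha_0\in\cO^\times$ and $\gamma_\ft\in\Gamma$ of infinite order, and let $\fa$ be an ideal of height at least $h$. We assume:
\begin{equation}\label{indep}
\text{the product of }\gamma_\ft^{\ZZ_p}\text{ and any }h\text{ or fewer of the }D_v\text{ is direct.}
\end{equation}

Set $\Lambda_v:=\ZZ_p[\ZZ^{d_v-1}\times C_v]$ and $\Lambda_\Sigma:=\bigotimes_{v\in\Sigma}\Lambda_v$. An Iwasawa algebra is flat over that of any closed subgroup. So (\ref{indep}) implies that $\Lambda$ and $\Lambda/\delta$ are flat over $\Lambda_\Sigma$ when $|\Sigma|\le h$.

Let $R$ be a quotient of $\Lambda$. Let $V$ be a free $R$-module of rank $N$ with a basis that includes vectors $e_{v,i}$ for $v\in S$ and $1\le i\le d_v$, and let $Q$ be free of rank $N-r$. A \emph{model} over $R$ consists of $\phi\in Q\otimes V$, $\pi=(\pi_v):Q\to R^S$ and $u\in V^*$ such that:
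\begin{itemize}
\item[(M$_1$)] $\phi^*\pi_v$ equals $\phi_v:=\sum_ia_{v,i}e_{v,i}$ for each $v$;
\item[(M$_2$)] the rows of $\phi$ lie in $V_0:=u^{-1}(\delta R)$;
\item[(M$_3$)] $\fa$ annihilates the cokernels of $\pi$ and of $u:V\to R/\delta$.
\end{itemize}

Fix a model over $\Lambda$. Let $(y_i,x_i)$, for $1\le i\le\nu$, be elements of $\ker\pi\times V_0$ such that
\begin{equation}\label{span}
\text{the }y_i\otimes x_i\text{ generate }\ker\pi\otimes V_0\text{ at every prime not containing }\fa.
\end{equation}
Set $A:=\Lambda[[w_1,\dots,w_\nu]]$ and $w:=\mathrm{diag}(w_i)$, and let $\alpha$ be any $\nu\times\nu$ matrix over $\Lambda$. We consider the deformation
\begin{equation}\label{deform}
\phi_w:=\phi+\sum_{i,k}\big((1-w\alpha)^{-1}w\big)_{ik}\;y_i\otimes x_k
\end{equation}
and write $\fF\subseteq A$ for its ideal of maximal minors.

\begin{theorem}\label{alg thm}
Let $0\le s\le r$, and let $\omega\in\ex^{N-s}V_A$ have coefficients in $J_vA$ for every $v\in S$. If $s\ge1$, assume that $\omega$ kills the rows of $\phi_w$. If $s=0$, assume that $\omega$ lies in every minimal prime of $\fF$ that has height $r+1$ and does not contain $\beta$. Then $\omega\in\omega_{\phi_w}\wedge\ex^{r-s}V_A$.
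\end{theorem}

\subsection{Two lemmas}
Let $L$ be a free module with basis $(e_a)$, and let $\cM$ be a graded $\ex L$-module concentrated in degrees at most $N$. The \emph{generic vector} of $L$ is $\psi=\sum_a\xi_ae_a$, with indeterminates $\xi_a$. We say that $\cM$ is \emph{$L$-exact} if the complex $(\cM[\xi],\psi\wedge)$ is exact in degrees less than $N$.

\begin{lemma}\label{induct lem}
If $\cM$ is $L$-exact, then so is $\psi\wedge\cM[\xi]$.
\end{lemma}

\begin{proof}
Let $B_a\subseteq Z_a\subseteq\cM[\xi]_a$ be the boundaries and cycles of degree $a$ in $\xi$. Write $H^i$ for cohomology with respect to a second generic vector, and let $i<N$. Since $Z_a/B_a$ is concentrated in degree $N$, the map $H^i(B_a)\to H^i(Z_a)$ is surjective. Since $H^{i-1}(\cM[\xi]_a)=0$, the sequence $0\to Z_a\to\cM[\xi]_a\to B_{a+1}\to0$, whose second map has degree one, gives an injection $H^i(B_{a+1})\to H^i(Z_a)$. As $B_0=0$, induction gives $H^i(B_a)=0$ for all $a$.
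\end{proof}

\begin{lemma}\label{local lem}
Let $L_v$ be the free $\Lambda_v$-module on the $e_{v,i}$ and set $\cB_v:=\phi_v\wedge\ex L_v$.
\begin{itemize}
\item[(i)] $\cB_v=\{\omega\in J_v\ex L_v:\phi_v\wedge\omega=0\}$.
\item[(ii)] The complex $(\cB_v[\xi],\psi\wedge)$ is exact below degree $d_v$, and its cohomology in degree $d_v$ embeds in a free $\Lambda_v$-module.
\end{itemize}
\end{lemma}

\begin{proof}
The complex $(\ex L_v,\phi_v\wedge)$ is a tensor product over $\ZZ_p$ of complexes $g-1:\ZZ_p[C]\to\ZZ_p[C]$, with $C=\langle g\rangle$ finite or infinite. Each has $\ZZ_p$-free cohomology, which injects into the reduction of the complex modulo $g-1$. By the K\"unneth formula, the cohomology of the product injects into its reduction modulo $J_v$. This is (i).

Saito's theorem \cite{saito} states the following for a finite free module over a noetherian ring. If $\eta\wedge\omega_1\wedge\dots\wedge\omega_k=0$ for vectors $\omega_i$, and the degree of $\eta$ is less than the depth of the ideal of coefficients of $\omega_1\wedge\dots\wedge\omega_k$, then $\eta$ lies in the ideal generated by the $\omega_i$.

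Let $I\subset\Lambda_v[\xi]$ be the ideal of coefficients of $\phi_v\wedge\psi$. It has depth at least $d_v-1$. Indeed $J_v$ contains a regular sequence of this length, and where some $a_{v,i}$ is invertible $I$ is generated by $d_v-1$ independent linear forms. Saito's theorem therefore gives the exactness in (ii).

The top cohomology is $J_v[\xi]/I$. Write $\Lambda_v=P/(g^n-1)$, where $P=\ZZ_p[\ZZ^{d_v}]$, $n=|C_v|$ and $g$ is the last generator. The augmentation ideal $\fm$ of $P$ is generated by a regular sequence, so the $2\times2$ minors present its Rees algebra. Hence
\[J_v[\xi]/I\cong\bigoplus_{k\ge0}\fm^{k+1}/(g^n-1)\fm^k.\]
The initial form of $g^n-1$ is a non-zero linear form in the domain $\mathrm{gr}_\fm P$. So each summand embeds in $\Lambda_v$.
\end{proof}

\subsection{The proof of Theorem \ref{alg thm}}

\subsubsection{The universal matrix}
Let $X\subseteq\Spec\Lambda$ be the open set of primes that do not contain $\fa$ and contain fewer than $h$ of the $a_{v,1}$. By (\ref{indep}) its complement has codimension at least $h$. On $X$ the map $\pi$ is surjective, and $V_0$ is locally either $V$ or of the form $\langle\delta e_1,e_2,\dots,e_N\rangle$ for a basis $(e_a)$ of $V$. Let $\mathbf H\to X$ be the total space of the vector bundle $\ker\pi\otimes V_0$. It carries a universal matrix $\phi+\theta$.

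Fix $\fp\in X$, work over $\Lambda_\fp$, and extend the $\pi_v$ to a basis of $Q^*$. By (M$_1$) and (M$_2$), the rows of $\phi+\theta$ are the $\phi_v$ together with $n:=N-r-|S|$ independent generic vectors $\psi_1,\dots,\psi_n$ of $V_0$. Set
\[\cM:=\big(\ex_{v\in S}\phi_v\big)\wedge\ex V.\]
Let $\cM_0$ be its pullback to $\mathbf H$, and set $\cM_i:=\psi_i\wedge\cM_{i-1}$. We claim the following.
\begin{itemize}
\item[(A)] $\cM$ consists of the elements that kill each $\phi_v$ and have coefficients in each $J_v$.
\item[(B)] $(\cM_{i-1},\psi_i\wedge)$ is exact in degrees less than $N$.
\item[(C)] $\beta$ acts injectively on $\cM_0/\cM_n$.
\item[(D)] Where $\beta$ is invertible, the maximal minors of $\phi+\theta$ define a reduced subscheme of pure codimension $r+1$, possibly empty.
\end{itemize}

Let $\Sigma=\{v:a_{v,1}\in\fp\}$. For $v\notin\Sigma$ we can use $\phi_v$ in place of $e_{v,1}$ as a basis vector. Then $\cM$ is the flat base change from $\Lambda_\Sigma$ of a tensor product over $\ZZ_p$. The factors are the $\cB_v$ for $v\in\Sigma$, the lines $\ZZ_p\phi_v$ for $v\notin\Sigma$, and the exterior algebras on the remaining basis vectors.

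The modules in Lemma \ref{local lem}, and $\Lambda_v/J_v$, are flat over $\ZZ_p$. So part (i) of that lemma gives (A). Part (ii) and the K\"unneth formula show that $\cM$ is $V$-exact and that $\beta$ is injective on the top cohomology. Hence $\cM/\beta$ is also $V$-exact.

The top cohomology modules of $\cM$ and $\cM/\beta$ are base changes from $\Lambda_\Sigma$. As $\Lambda/\delta$ is flat over $\Lambda_\Sigma$, the element $\delta$ is injective on them. If $V_0\neq V$, the complex for $V_0$ is obtained from that for $V$ by adjoining a variable $\xi'$ and dividing by $\xi_1-\delta\xi'$. This element is injective on the terms, being monic in $\xi_1$. It is injective on the top cohomology, since its leading coefficient in $\xi'$ is $-\delta$. Thus $\cM$ and $\cM/\beta$ are $V_0$-exact.

Lemma \ref{induct lem} now gives (B). The exactness of $\cM$ and $\cM/\beta$ shows that $\beta$ is injective on $\cM_0/\cM_1$. So $\cM_1/\beta=\psi_1\wedge(\cM_0/\beta)$, and this is $V_0$-exact by the same lemma. Repeating the argument gives (C).

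For (D), invert $\beta$. The rings $\Lambda$ and $\Lambda/\delta$ become regular, and we may divide $V$ by the $\phi_v$. If $\delta$ is a unit, what remains is a generic $n\times(n+r)$ matrix, for which the claim is classical. Otherwise it is $(\delta\xi'\mid Y)$ with $(\xi'\mid Y)$ generic and $\xi'$ a column. The degeneracy locus is the union of that of $(\xi'\mid Y)$ and the locus where $\delta=0$ and $Y$ has rank less than $n$. Both have codimension $r+1$, so the subscheme is Cohen--Macaulay by \cite{en}. At a generic point of the first locus $\delta$ is a unit. At a generic point of the second, the ideal is generated by $\delta$ and the maximal minors of $Y$. So the subscheme is generically reduced, and hence reduced.

\subsubsection{Pulling back}
Formula (\ref{deform}) defines a morphism over $X$ from the spectrum of $\Lambda[w_1,\dots,w_\nu,\det(1-w\alpha)^{-1}]$ to $\mathbf H$. By (\ref{span}) it is smooth along $w=0$. Let $X'\subseteq\Spec A$ be the preimage of its smooth locus, and $Z$ the complement of $X'$. The intersection of $Z$ with $w=0$ is $\Spec\Lambda\setminus X$. Since $A$ is local, $\dim Z\le\dim\Lambda-h+\nu$. So $Z$ has codimension at least $h$.

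As $\Lambda$ is excellent, $X'\to\mathbf H$ is flat with geometrically regular fibres. Hence (A)--(D) hold for $\phi_w$ on $X'$.

By (A), $\omega$ is a section of $\cM_0$ on $X'$. If $s\ge1$, then (B) shows successively that it lies locally in $\cM_1,\dots,\cM_n$. If $s=0$, then it lies in $\cM_n$ where $\beta$ is invertible, by (D), and so on all of $X'$, by (C). In both cases $\omega$ is a section on $X'$ of the sheaf $\mathcal I:=\omega_{\phi_w}\wedge\ex^jV_A$, where $j=r-s$.

\subsubsection{Extension across $Z$}
Let $\cM^{(k)}$ be the part of $\cM\otimes_\Lambda A$ of degree $|S|+k$, for $0\le k\le r$. Decompose it according to the degree in each $L_v$. In a given summand this degree exceeds one only for $v$ in a set $\Sigma$ with $|\Sigma|\le k$. The other $v$ contribute only a factor $\phi_v$, and multiplication by this factor is injective because $a_{v,1}$ is not a zero-divisor. So the summand is the base change of a finitely generated $\Lambda_\Sigma$-module.

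The flat map $\Lambda_\Sigma\to A$ has Cohen--Macaulay fibres, and $\dim\Lambda_\Sigma\le1+r(d-1)$. Hence $\cM^{(k)}$ has depth at least $h-1-r(d-1)=2r+2$ at each point of $Z$. It follows that
\[H^0(X',\cM^{(k)})=\cM^{(k)},\qquad H^a(X',\cM^{(k)})=0\quad(1\le a\le2r).\]

Let $\cE$ be the vector bundle $Q^*/\langle\pi_v\rangle$ on $X'$, and write $\mathrm D_i$ for divided powers. The kernel of $\mathrm D_iQ^*\to\mathrm D_i\cE$ has a locally split filtration whose quotients are sums of bundles $\mathrm D_{i'}\cE$ with $i'<i$. By induction on $i$,
\begin{equation}\label{coh}
H^a(X',\mathrm D_i\cE\otimes\cM^{(k)})=0\qquad(1\le a\le2r-i).
\end{equation}

The $\phi_v$ annihilate $\cM$, so $\cE$ acts on it through $\phi_w^*$. This gives a complex on $X'$,
\[0\to\mathrm D_j\cE\otimes\cM^{(0)}\to\dots\to\cE\otimes\cM^{(j-1)}\to\cM^{(j)}\to\mathcal I\to0.\]
In a local basis of $\cE$, the differential is the sum over $i$ of the maps that lower the $i$-th exponent by one and multiply by $\psi_i$. The last map sends $(\ex_v\phi_v)\wedge\eta$ to $\omega_{\phi_w}\wedge\eta$.

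The complex is exact. Indeed, by (B), taking homology in the direction of $\psi_1$ leaves the analogous complex for $\cM_1$ and $\psi_2,\dots,\psi_n$, and so on. This uses (B) only in degrees at most $|S|+n-1+j<N$.

By (\ref{coh}), the map $\cM^{(j)}\to H^0(X',\mathcal I)$ is therefore surjective. So $\omega=\omega_{\phi_w}\wedge\eta$ on $X'$ for some $\eta\in\ex^jV_A$. The equality holds on $\Spec A$ because $A$ is Cohen--Macaulay and $Z$ has positive codimension. This proves Theorem \ref{alg thm}.\qed

\section{Patching}

In this section we prove the existence assertions in the following form.

\begin{proposition}\label{exist prop}
Let $c$ be a rational Euler system of rank $s$, with $0\le s\le r$, that is integral and alternating at every field in $\Omega_p$. If $s=0$, assume condition (a) of Theorem \ref{ann thm}. Then $c$ agrees on $\Omega_p$ with a contraction of $b$.
\end{proposition}

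We take $d=[K:\QQ]+2$ and define $h$ as in \S\ref{alg state}. We fix $E\in\Omega_p$ such that $S(E)$ generates the class group of $K$ and has more than $h+2$ elements. Such fields are cofinal, since weak approximation gives quadratic extensions in $\cK$ ramified at any given primes other than $\ft$. Let $L$ be the maximal subextension of $E$ of degree prime to $p$.

\subsection{Independent decomposition groups}
Let $\epsilon_1,\dots,\epsilon_\varrho$ be a basis modulo torsion of $W:=\cO_{K,S(E)\cup\{\ft\}}^\times$. Let $\tau_1=1,\tau_2,\dots,\tau_k$ list the elements of $\Gal(E(\mu_{p^\infty})/K(\mu_{p^\infty}))$, each repeated $\varrho+2h+4$ times. Fix elements $\theta_{ia}$ and $\theta'_{ii'}$ of $\ZZ_p$, for $a\le\varrho$ and $i\ne i'\le k$, that are algebraically independent over $\QQ$.

\begin{lemma}
For each $m$ there are distinct primes $\fq_1,\dots,\fq_k$ outside $S(E)\cup\{\ft\}$, generators $\varpi_i$ of $\fq_i\cO_{K,S(E)}$, and surjections $\log_i:(\cO_K/\fq_i)^\times\to\ZZ/p^m$ with the following properties. One has $\Fr_{\fq_i}=\tau_i$ on $E(\mu_{p^m})$. Each of $\log_i\epsilon_a-\theta_{ia}$ and $\log_i\varpi_{i'}-\theta'_{ii'}$ is the class of an integer in $[0,|\mu_K|)$.
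\end{lemma}

\begin{proof}
Suppose the primes $\fq_{i'}$ with $i'<i$ have been chosen. There is an idele supported on $S(E)$ and infinity whose Artin symbol on $E(\mu_{p^\infty})$ is $\tau_i$. Replace its component at each $\fq_{i'}$ by a unit of logarithm $-\theta'_{i'i}$, and lift its Artin symbol to $g\in G_K$. By Lemma \ref{kummer lem}(i) for the field $K$, we can choose the lift so that $\kappa_g$ has values of the required form on the $\epsilon_a$ and $\varpi_{i'}$.

Choose $\fq_i$ with Frobenius close to $g$, and let $\log_i$ be the power residue symbol. Reciprocity for the ray class field modulo $\prod_{i'<i}\fq_{i'}$ gives a generator $\varpi_i$ with $\log_{i'}\varpi_i=\theta'_{i'i}$ for all $i'<i$.
\end{proof}

Let $S^+$ be the disjoint union of $S(E)$ and $\{1,\dots,k\}$, where $i$ stands for the varying prime $\fq_i$. Set $D:=D_\ft\times\prod_{v\in S^+}D_v$, where $D_\ft=\ZZ_p$, $D_i=\ZZ_p^2$, and $D_v$ is the pro-$p$ completion of $K_v^\times$ for $v\in S(E)$. Using $\varpi_i$ and $\log_i$ we identify $D_i/p^m$ with $K_{\fq_i}^\times/p^m$. Localisation of $W$ and the $\varpi_i$, with the valuation at $\ft$, gives a map
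\[\iota_m:(\ZZ_p\otimes W)\oplus\ZZ_p^k\to D/p^m.\]

The data for $m$ also serve for smaller integers. So by a diagonal argument we may assume that the $\iota_m$ are the reductions of a single map $\iota$ to $D$. Set $\Gamma^+:=\cok\iota$. By class field theory, $\Gamma^+/p^m$ is the Galois group of the maximal extension of $K$ in $\cK$ of exponent dividing $p^m$ that is unramified outside $S^+$. Let $E_m^+$ be the compositum of that extension with $L$.

The limits of the $\log_i\epsilon_a$ and $\log_i\varpi_{i'}$ are algebraically independent. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $\Sigma$ and $I$ be disjoint subsets of $\{1,\dots,k\}$ with $|\Sigma|\le h+2$ and $|I|\ge\varrho+h+2$. If $x\in(\ZZ_p\otimes W)\oplus\ZZ_p^\Sigma$ and $\iota(x)$ is trivial in $D_i$ for all $i\in I$, then $x$ is torsion.
\end{itemize}
The $p$-power roots of unity of $K$ inject into $D_v$ for every $v\in S(E)$. So $(*)$ shows that the product of any $h+2$ of the factors of $D$ injects into $\Gamma^+$.

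Let $\sigma_i$ be the generator of inertia in $D_i$, and set
\[\gamma:=\sigma_1^{p|\mu_K|},\qquad\Gamma:=\Gamma^+/\gamma^{\ZZ_p}.\]
Let $E_m$ be the fixed field of $\gamma$ in $E_m^+$. The images in $\Gamma$ of the $D_v$ and of $\gamma_\ft:=\Fr_\ft^{-1}$ have the shape required in \S\ref{alg state} and satisfy (\ref{indep}). The ideal $\fa$ generated by the $\sigma_i^2-1$ has height at least $h$.

From now on $m$ is large. Then $E\subseteq E_m$, and the map $\Gamma\to\cG_E$ is independent of $m$. Moreover $S(E_m)=S(E_m^+)=S^+$, and the inertia field in $E_m$ of each $v\in S^+$ belongs to $\Omega$. By (\ref{dist}) it follows that
\begin{equation}\label{Jv}
c_F\text{ takes values in }J_v\text{ for all }F\supseteq E_m\text{ and }v\in S^+.
\end{equation}

The rings $R_{E_m}$ and $R_{E_m}/p^m$ are quotients of the compact ring $\ZZ_p[[\cG_L\times\Gamma]]$ by ideals that tend to zero. A sequence of elements, or of matrices of fixed size, over these rings is said to \emph{converge} if its lifts do. We pass to convergent subsequences without comment.

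\begin{lemma}\label{descent lem}
Let $F\subseteq E$ belong to $\Omega$, and let $\chi$ be a character of $\cG_F$ that is not cyclotomic. For each $m$, let $y^{(m)}_{F'}\in R_{F'}$, for $F\subseteq F'\subseteq E_m$, satisfy (\ref{dist}). If $y^{(m)}_{E_m}\to0$, then $\chi(y_F^{(m)})\to0$.
\end{lemma}

\begin{proof}
The set $I=\{i:\chi(\tau_i)\ne1\}$ has at least $\varrho+h+2$ elements and does not contain $1$. Put $S'=S(F)\cup I$. Let $G'$ be the quotient of $\cG_L\times\Gamma$ by the inertia groups outside $S'$, and let $F_m\subseteq E_m$ be the corresponding field.

For $v\in S^+\setminus S'$, the element $\Fr_v$ has infinite order in $G'$. Otherwise some $\iota(x)$ would have non-zero valuation at $v$ alone and be trivial at $I$, contradicting $(*)$.

Let $y\in\ZZ_p[[G']]$ be any limit point of $y^{(m)}_{F_m}\prod_{v\in S'\setminus S(F_m)}(1-\Fr_v^{-1})$. It is annihilated by the non-zero-divisor $\prod_{v\in S^+\setminus S'}(1-\Fr_v^{-1})$, so $y=0$. Applying $\chi$ gives $\chi(y_F^{(m)})\prod_{i\in I}(1-\chi(\tau_i)^{-1})\to0$.
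\end{proof}

\subsection{Deforming an Euler system}
Fix a factor $\cO$ of $\ZZ_p[\cG_L]$ and replace all modules by their $\cO$-components. Set
\[\Lambda^+:=\cO[[\Gamma^+]],\qquad f:=1-\gamma^{-1},\qquad\Lambda:=\Lambda^+/f=\cO[[\Gamma]].\]
The element $f$ is not a zero-divisor. Let $S$ be the set of $v\in S^+$ for which $J_v$ is a proper ideal on this component. For these $v$, the ideal $J_v$ is as in \S\ref{alg state}.

\subsubsection{The model}
By Lemma \ref{selmer lem}(i) and Nakayama's lemma, $\cS_{E_m}$ needs no more generators than $\cS_{L,S^+}$. This number is bounded independently of $m$. So Lemma \ref{pres lem} gives presentations $\phi'\in Q'\otimes V'$ of fixed size.

Lift the maps $Q'\to R_{E_m}/J_v$ to $\pi'_v\in Q'^*$, and write $\phi'^*\pi'_v=\sum_ia_{v,i}x_{v,i}$ with $x_{v,i}\in V'$. Adjoin generators $e_{v,i}$ to $V'$. Adjoin basis vectors $\eta_{v,i}$ to $Q'^*$, with rows $e_{v,i}-x_{v,i}$, and set $\pi_v:=\pi'_v+\sum_ia_{v,i}\eta_{v,i}$. Let $u$ lift the map to $R_{E_m}/\delta$ of Lemma \ref{selmer lem}(ii).

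The result is a model $(\phi_m,\pi_m,u_m)$ that presents $\cS_{E_m}$. For (M$_3$), note that the image of $\pi_m$ contains $\bigoplus_vJ_v$ and that the $\sigma_i$ fix $p$-power roots of unity. The image of $\pi_m\phi_m$ is exactly $\bigoplus_vJ_v$, so $\ker\pi_m$ surjects onto $\Cl_{E_m}$. The module $V_{0,m}$ is the preimage of $\cS^0_{E_m}$.

These models converge to a model $(\phi,\pi,u)$ over $\Lambda$. The pullbacks of $b_{E_m}$ converge to a unit multiple of $\omega_\phi$, and those of $c_{E_m}$ to a form $c_\infty$. We shall prove that
\begin{equation}\label{goal}
c_\infty\in\omega_\phi\wedge\ex^{r-s}V.
\end{equation}

\subsubsection{The directions}
By Lemma \ref{kummer lem}(i) for the field $K$, for each $m$ we can lift $\gamma$ to an element $\tilde\gamma$ of $G_{E_m(\mu_{p^\infty})}$ that fixes $(K^\times)^{1/p^\infty}$ and whose restriction to $K^{\ab}$ lies in the inertia group at $\fq_1$.

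Call $(y,x)\in\ker\pi_m\times V_{0,m}$ \emph{admissible} if it maps to $([g],\kappa_g)$ in $\Cl_{E_m}\times\cS_{E_m}$ for some $g\in\tilde\gamma G_{K^\dagger}$. The admissible pairs form a coset of a group $H_m$.

For $z=(y,x)$ and $z'=(y',x')$ in $H_m$, set $\langle z,z'\rangle:=y\otimes x'+y'\otimes x$. If $z_0$ is admissible, this is a signed sum of the tensors attached to the four admissible pairs $z_0$, $z_0+z$, $z_0+z'$ and $z_0+z+z'$. Let $\sigma$ be one of the $\sigma_i$. By Lemma \ref{kummer lem}(ii), $H_m$ contains $z^\sigma:=(\sigma y,\sigma^{-1}x)$, and
\[\sigma\langle z^\sigma,z'\rangle-\langle z,z'\rangle=(\sigma^2-1)\,y\otimes x'.\]
Put $a=\sigma^2-1$. By the same lemma, for any $y\in\ker\pi_m$ and $x\in V_{0,m}$ the element $a^5y\otimx$ is therefore a linear combination of the tensors attached to eight admissible pairs.

Now let $y\in\ker\pi$. By (M$_3$) there are maps $s_m$ with $\pi_ms_m=a$. The elements $ay-s_m\pi_my$ lie in $\ker\pi_m$ and converge to $ay$. The same argument for the map $(u,\delta):V\oplus\Lambda\to\Lambda$ shows that each element of $aV_0$ is a limit of elements of $V_{0,m}$.

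We apply this to finite generating sets of $\ker\pi$ and $V_0$, and to every $\sigma_i$. We obtain admissible pairs $(y_{i,m},x_{i,m})$ for $1\le i\le\nu$, with $\nu$ independent of $m$, whose limits $(y_i,x_i)$ satisfy (\ref{span}).

\subsubsection{The primes}
Fix $m$. Use Lemma \ref{prime lem}, with $M=M'=p^m$, to choose successively primes $\fl_1,\dots,\fl_\nu$ with Frobenius elements close to the elements $g$ attached to these pairs. We require that $K_{\fl_i}$ be split at $S^+$ and at the earlier $\fl_{i'}$. By the choice of $\tilde\gamma$, it is also split at the later $\fl_{i'}$, and $\Fr_{\fl_i}=\gamma$ on $E_m^+$. Thus the Euler factor at each $\fl_i$ is $f$.

For $I\subseteq\{1,\dots,\nu\}$ set $F_I:=E_m^+\prod_{i\in I}K_{\fl_i}$, and let $F$ be the largest of these fields. Lemma \ref{prime lem} provides relations
\[fo_i=t_i\ell_i\quad\text{in }\cS_F/p^m,\qquad t_i:=1-\rho_i^{-1}.\]

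Lemma \ref{pres lem}(iii), applied to the $y_{i,m}$, gives generators of $R_{E_m}\otimes_{R_F}\cS_F$ and relations between them. As $F/E_m$ is a $p$-extension, the generators lift to a surjection onto $\cS_F/p^m$ from a free $R_F/p^m$-module $\widetilde V=V\oplus\langle o_1,\dots,o_\nu\rangle$. The relations lift to $N-r$ elements of its kernel. We can also lift each $\ell_i$ to an element of $\widetilde V$ whose reduction over $R_{E_m}/p^m$ has the form $x_{i,m}+\sum_k\alpha_{ik}o_k$.

Let $\tilde\phi$ be the matrix whose rows are the lifted relations and the vectors $fo_i-t_i\ell_i$. If $s\ge1$, then $c_F$ kills these rows. By Lemma \ref{pres lem}(i) for $F$,
\begin{equation}\label{lambda}
\omega_{\tilde\phi}=\lambda\,b_F\quad\text{for some scalar }\lambda.
\end{equation}

Suppose that $s=0$, and lift $\beta$ to $\Lambda^+$ using the same elements of the $D_v$. By condition (a) and Lemma \ref{pres lem}(ii), the element $(f\beta c_F)^{e+1}$ annihilates the cokernel of the presentation matrix for $F$. This cokernel has $N-r+\nu$ generators. So for some $e'$ independent of $m$,
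\begin{equation}\label{power}
(f\beta c_F)^{e'}\text{ lies in the ideal generated by the values of }b_F.
\end{equation}

\subsubsection{The limit}
Let $m\to\infty$. We obtain a matrix $\tilde\phi$ and forms $b_F$ and $c_F$ over $\Lambda^+[[t_1,\dots,t_\nu]]$ with all of the properties just listed. We also obtain forms $c_I:=\lim c_{F_I}$ over $\Lambda^+[[t_i:i\in I]]$.

By (\ref{dist}), setting $t_i=0$ in $c_I$ gives $fc_{I\setminus\{i\}}$. Put $t_I=\prod_{i\in I}t_i$, and let $t_Ik_I(t)$ be the sum of the terms of $c_I$ that are divisible by $t_I$. Then $c_F=\sum_If^{\nu-|I|}t_Ik_I(t)$. We now substitute
\[t_i=fw_i.\]
Over $A^+:=\Lambda^+[[w_1,\dots,w_\nu]]$ this gives
\[c_F=f^\nu c(w),\qquad c(w):=\sum_Iw_Ik_I(fw),\]
and similarly $b_F=f^\nu b(w)$. The last $\nu$ rows of $\tilde\phi$ become $f(o_i-w_i\ell_i)$. Let $\phi^+$ be the matrix obtained by dividing these rows by $f$.

Over $A=A^+/f$, the rows $o_i-w_i\ell_i$ say that $o=(1-w\alpha)^{-1}wx$. Using them to eliminate the $o_i$ turns $\phi^+$ into the matrix $\phi_w$ of (\ref{deform}).

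Let $\omega$ be the restriction to $V_A$ of the reduction of $c(w)$. Its value at $w=0$ is $c_\infty$. Its coefficients lie in each $J_vA$, by (\ref{Jv}) and because $v$ splits in every $K_{\fl_i}$. We check the remaining hypothesis of Theorem \ref{alg thm}.

If $s\ge1$, then $c(w)$ kills the rows of $\phi^+$, since $f$ is not a zero-divisor. Hence $\omega$ kills the rows of $\phi_w$.

If $s=0$, let $\fP$ be a minimal prime of $\fF$ of height $r+1$ with $\beta\notin\fP$. Its preimage $\fP^+$ in $A^+$ has height $r+2$. Let $\fF^+$ be the ideal of maximal minors of $\phi^+$, which reduces to $\fF$. By (\ref{lambda}), it is $\lambda$ times the ideal generated by the values of $b(w)$.

We have $\lambda\notin\fP^+$. Otherwise, by the principal ideal theorem, $\fP$ would contain a prime of height at most one that contains $\fF$. Choose a minimal prime $\fP'\subseteq\fP^+$ of $\fF^+$. It has height at most $r+1$, by \cite{en}, so it differs from $\fP^+$. The minimality of $\fP$ then forces $f\notin\fP'$.

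Thus $\fP'$ contains the values of $b(w)$ but not $f\beta$. By (\ref{power}) it contains $c(w)$, and so $\omega\in\fP$.

In both cases Theorem \ref{alg thm} applies. Setting $w=0$ in its conclusion proves (\ref{goal}).

\subsection{The proof of Proposition \ref{exist prop}}
By (\ref{goal}) there is a $\Psi\in\ex^{r-s}V$ whose images $\Psi_m\in\ex^{r-s}U_{E_m}^*$ have the property that $(c-\Psi_m(b))_{E_m}\to0$ as forms on $V$. The surjections $V\to U_{E_m}^*\to U_E^*$ converge to a surjection. Let $\Phi_E$ be the image of $\Psi$ under this limit.

Evaluate $c-\Psi_m(b)$ at any fixed element of $V^s$ and apply Lemma \ref{descent lem}. After summing over the factors $\cO$, we find
\[e_\chi c_F=e_\chi\Phi_E(b)_F\]
for all $F\subseteq E$ in $\Omega_p$ and all $\chi$ that are not cyclotomic.

As $E$ varies, the sets of elements of $\ex^{r-s}U_E^*$ with this property form an inverse system of non-empty compact sets. Let $\Phi$ be an element of the limit. On $\Omega_p$, the system $c-\Phi(b)$ is supported on cyclotomic characters, which are unramified outside $p$. Evaluating at compatible families of functionals and applying Lemma \ref{vanish lem}, we see that it vanishes on $\Omega_p$.\qed

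\section{The proofs of the main results}

\subsection{Small levels and uniqueness}

\begin{lemma}\label{support lem}
If $c\in\ES_s$ vanishes on $\Omega_p$, then $e_\chi c_F=0$ for all $F\in\Omega$ and $\chi\notin\Xi$.
\end{lemma}

\begin{proof}
After evaluating at compatible functionals we may assume $s=0$. If $\chi$ is not cyclotomic, apply Lemma \ref{descent lem} with $y^{(m)}=c$.

Otherwise $\chi$ is non-trivial on the decomposition group of every $p$-adic prime. By Lemma \ref{vanish lem}, $c$ vanishes at large layers of $F_\infty$. The Euler factors that relate such a layer to $F$ do not vanish at $\chi$.
\end{proof}

\begin{proposition}\label{unique prop}
Let $0\le j<r$ and $\Phi\in\cW^j$. If $\Phi(b)$ vanishes on $\Omega_p$, then $\Phi=0$.
\end{proposition}

\begin{proof}
Let $\chi$ be a character that is ramified at a prime not dividing $p$. Lemma \ref{support lem}, applied to the field cut out by $\chi$, shows that $e_\chi\Phi=0$.

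Fix $E\in\Omega$, put $n=[E:K]$, and view $\Phi_E$ as an alternating form on $\cU_E$. Choose $g\in G_{K^\dagger}$ such that the restriction $x$ of $\kappa_g$ to $\ZZ_p\otimes\cO_E^\times$ has $e_\chi x\ne0$ for every $\chi\ne1$. By Lemma \ref{kummer lem}(i), such elements $x$ exist and span $(1-e_1)\QQ_p\cU_E^*$.

Apply Lemma \ref{prime lem} with $M'=M$, and set $F=EK_\fl$ and $H=\Gal(F/E)$. By the first paragraph, $\Phi_F$ is fixed by $H$. Hence $\Phi_E$ takes values in $MR_E$ on norms from $\cU_F$.

We now estimate the group of norms. The Herbrand quotient of $\cO_F^\times$ is $1/M$. The group $H^1(H,\cO_F^\times)$ embeds in the group of $H$-invariant ideals modulo principal ideals of $E$, which has order $h_EM^n$, where $h_E$ is the class number. So the norms of units have index at most $h_EM^{n-1}$ in $\ZZ_p\otimes\cO_E^\times$.

These norms are $M$-th powers modulo each prime above $\fl$, and so lie in the kernel of $\tilde x$ modulo $M$. Since $\tilde x$ has rank $n-1$, that kernel has index at least a positive constant times $M^{n-1}$. Thus there is an integer $C\ge1$, independent of $M$, such that $C\ker\tilde x$ consists of norms of units. Then $\delta C\ker\tilde x$ consists of norms from $\cU_F$.

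Letting $M\to\infty$, we find that $\Phi_E$ vanishes on $\ker\tilde x$. This kernel contains $\cO_K^\times$, so $e_1\Phi_E=0$. For $\chi\ne1$ we obtain $e_\chi x\wedge e_\chi\Phi_E=0$. The $e_\chi x$ span a space of dimension $r>j$, so $e_\chi\Phi_E=0$.
\end{proof}

\subsection{The proofs of Theorems \ref{ann thm} and \ref{tensor thm}}
By Lemma \ref{pres lem}, the values of $b_E$ generate the $r$-th Fitting ideal of $\cS_E$. This ideal annihilates $\cok\phi$, and hence $\Cl_E$. So (d) implies (c) and (c) implies (b). Clearly (b) implies (a), and (a) implies (d) by Proposition \ref{exist prop}. Lemma \ref{support lem} gives the last assertion of Theorem \ref{ann thm}.

Theorem \ref{tensor thm}(ii) follows from Propositions \ref{alt prop}, \ref{exist prop} and \ref{unique prop} and Lemma \ref{support lem}.

For part (i), let $E\in\Omega_p$ and let $\chi$ be a ramified character of $\cG_E$. If $\chi$ is trivial on the decomposition group of a prime in $S(E)$, then $e_\chi c_E=0$ by (\ref{dist}). Otherwise the $\chi$-part of $U_E$ has dimension $r<s$, and $e_\chi c_E=0$ by Proposition \ref{alt prop}. Lemma \ref{vanish lem} now gives $c_E=0$.\qed

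\subsection{The proof of Theorem \ref{unit thm}}
For $E\in\Omega$ and $\mathbf x\in(U_E^*)^{r-1}$, the form $b_E(\mathbf x,\cdot)$ is an element of $U_E$. It is a value of a system in $\ES_1$, since functionals extend to compatible families. Let $\mathcal C$ be the submodule of $\bigcup_EU_E$ generated by all these elements. We must show that $\epsilon\in\mathcal C$.

First, $\epsilon\in\QQ_p\mathcal C$, because every character $\chi$ has $e_\chi b_E\ne0$ for some $E$. For ramified $\chi$ we take the field $K_\chi$ that it cuts out. For unramified $\chi$ we take $K_\chi K'$, where $K'$ is ramified at exactly one prime $\fl$, and $\chi(\Fr_\fl)\ne1$ unless $\chi=1$. The proof of Lemma \ref{prime lem}(i) gives such a $K'$ of any large prime degree $l$, since $K_\chi$ is linearly disjoint from the Kummer extension of $K(\mu_l)$ used there.

The module $\bigcup_EU_E$ is free over $\ZZ_p$, being a countable union along split inclusions. So $\mathcal C$ is free too, and it suffices to show that $\lambda(\epsilon)\in\ZZ_p$ for every $\lambda\in\Hom(\mathcal C,\ZZ_p)$.

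The forms $\mathbf x\mapsto\tilde\lambda(b_E(\mathbf x,\cdot))$ constitute a system in $\ES_{r-1}$. By Theorem \ref{tensor thm}, there is a homomorphism $\Phi:\bigcup_EU_E\to\ZZ_p$ such that $\lambda':=\lambda-\Phi$ vanishes on $e_\chi\mathcal C$ for all $\chi\notin\Xi$. It remains to prove that $\lambda'$ vanishes on $\cU_K$.

Take $E=K_\fl$ of degree $M$, as in Lemma \ref{prime lem}. The only character of $\cG_E$ in $\Xi$ is the trivial one. So for $a=b_E(\mathbf x,\cdot)$ we have
\[\lambda'(\N_{E/K}a)=M\lambda'(a)\in M\ZZ_p.\]
By Lemmas \ref{selmer lem}(i) and \ref{pres lem}(i), the augmentation of $b_E$ is the product of the rows of a presentation of $\cS_{K,\{\fl\}}$. This $\ZZ_p$-module has rank $r$, and the order of its torsion divides $|\Cl_K|$. Hence the elements $\N_{E/K}a$ span a module containing $|\Cl_K|\cdot\cU_K$. Since $M$ is arbitrary, $\lambda'(\cU_K)=0$.\qed

\subsection{The proof of Corollary \ref{bdss cor}}
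The form $c_E$ is integral on $\cS_E^0$, which contains $\delta\cS_E$. So $\delta^sc\in\ES_s$. We claim that $\delta c$ is integral at each $E\in\Omega_p$. Granting this, Proposition \ref{exist prop} gives $\Phi$, Proposition \ref{unique prop} gives its uniqueness, and Lemma \ref{support lem} applies to $\delta^{s-1}(\delta c-\Phi(b))$. For $s=r$ we then cancel $\delta$.

To prove the claim, set $B=\ZZ_p[[\Gal(E_\infty/K)]]$. Let $Y\in B$ be the value of $\delta^sc$ at compatible families of functionals along $E_\infty/E$. We must show that $Y\in\delta^{s-1}B$. As $B$ is Cohen--Macaulay, it suffices to check this at each prime $\fP$ of height one.

Let $\mathcal A\subseteq B$ be the annihilator of the $p$-power roots of unity in $E_\infty$. Then $B/\mathcal A$ is either finite or $\ZZ_p$, and $B[1/p]$ is regular. So $\mathcal A_\fP$ is principal, and there are $a\in\mathcal A$ and $a'\notin\fP$ with $a'\mathcal A\subseteq aB$.

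For each layer $F$ of $E_\infty/E$, Lemma \ref{selmer lem}(ii) identifies $\cS_F/\cS_F^0$ with the image of $\mathcal A$ in $R_F/\delta$. Thus $a'\cS_F\subseteq\cS_F^0+R_Fx$ for a single element $x$. Since $c_F$ is alternating and $\delta x\in\cS_F^0$, the form $a'^s\delta c_F$ is integral. Hence $a'^sY\in\delta^{s-1}B$, as required.\qed

\subsection{The case $K=\QQ$}
Let $\varepsilon$ be the cyclotomic system, whose value at the real cyclotomic field of conductor $n$ is $\frac12\otimes(1-\zeta_n)(1-\zeta_n^{-1})$. Thaine's method produces annihilators by applying homomorphisms to cyclotomic units. The following result says that every Euler system of annihilators arises in this way, and from a single homomorphism.

\begin{corollary}\label{Q cor}
Let $K=\QQ$ and $c\in\ES_0$. Then $c_E$ annihilates $\Cl_E$ for all $E\in\Omega_p$ if and only if there is a homomorphism $\Phi:\bigcup_E\cU_E\to\ZZ_p$ such that
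\[c_E=\sum_{\sigma\in\cG_E}\Phi(\sigma\delta\varepsilon_E)\,\sigma^{-1}\]
for all $E\in\Omega$ whose conductor is not a prime power. The homomorphism $\Phi$ is unique.
\end{corollary}

\begin{proof}
By \cite[Th.~5.1 and Lem.~5.2]{bdss} we may take $b=\delta\varepsilon$. Here $\Xi=\{1\}$. If the conductor of $E$ is not a prime power, then both sides vanish at the trivial character, as one sees by comparing with a field of prime power conductor by means of (\ref{dist}). So the equivalence is Theorem \ref{ann thm}.

If $\Phi(b)$ vanishes on $\Omega_p$, then Lemma \ref{support lem} gives $e_\chi\Phi=0$ for every non-trivial $\chi$, since all such characters are ramified. As $\cU_\QQ=0$, this implies $\Phi=0$.
\end{proof}

\end{document}
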